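\documentstyle[aps]{revtex}
\begin{document}

\title{Critical Currents at Arbitrary Magnetic Field in\\
Josephson Networks with Columnar Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove bounds on the critical current of the three-dimensional
Josephson network in which Lee, Stroud and Girvin found, by
simulation, that random line defects pin flux better than point defects.
Each junction is assigned a capacity which does not depend on the magnetic
field, and any current that can be routed within these capacities is shown
to be carried by a stable zero-voltage state. In a layered network with
dilute random junctions, line defects then restore, at every field, a
fraction tending to one of the zero-field critical current. No defects of
the same mean strength can do better. At any fixed noninteger flux, the
low-energy states of the same network with point defects, or with none,
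carry a fraction tending to zero. In the isotropic network with any pattern
of removed columns, a field lowers the critical current by at most a
universal factor. In particular, the perfect square array has a nonzero
critical current density at irrational flux. These currents survive
thermal noise for times exponentially long in $1/T$.
\end{abstract}

\section{Introduction.}

A superconductor in a magnetic field carries a current without loss only
while its vortices are held in place. The best that pinning can achieve is
to recover the depairing current, at which superconductivity fails even
without vortices. How closely defects can approach this limit is a central
question for applications.\cite{eley}

Civale {\it et al.}\cite{civale} showed that ion tracks parallel to the
field are very effective pins, and Nelson and Vinokur\cite{nv} gave a theory
of the resulting Bose glass. Lee, Stroud and Girvin (LSG)\cite{lsg} modeled
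the material as a network of resistively shunted junctions. In samples of a
few hundred grains, they found that random line defects raise the critical
current more than point defects of equal density, and that periodic lines
do better still. They also studied the superconducting transition, whose
exponents have since been refined.\cite{vlw} Later Ginzburg-Landau
simulations optimized the defects themselves.\cite{sad} At $0.1H_{c2}$ they
reach $6\%$ of the depairing current with random inclusions, $32\%$ with
ordered columns and $40\%$ with ordered planes. Currents at the depairing
limit have been reported in films perforated by dense arrays of
holes.\cite{dinner}

Less is known analytically. Strong-pinning theory\cite{labusch} treats
dilute pins acting independently on an elastic medium. The minimum-cut
picture of granular superconductors\cite{rb} ignores frustration, as do the
standard existence criteria for phase-locked networks.\cite{dcb} Even the
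perfect square array is delicate. The bound of Teitel and
Jayaprakash\cite{tj} on its ground-state critical current vanishes at
irrational flux. Halsey\cite{halsey} found metastable current-carrying
states there numerically, whereas more recent work suggests that the
depinning current of an anisotropic array vanishes as isotropy is
approached.\cite{yoshino}

In this paper, we prove lower bounds on the critical current which hold for
every field and do not deteriorate with sample size. They require no elastic
approximation and no knowledge of the vortex arrangement. For a layered
version of the LSG network, they show that {\it random} line defects attain
the depairing limit, and that their advantage over point defects can be
arbitrarily large. Our results concern pinning. We do not determine the
equilibrium transition temperature or its exponents.

Section II defines the model, Section III states the results, and Section IV
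discusses their scope. The proofs are in four Appendices.

\section{Model.}

\subsection{Statics and Dynamics.}

Grain $i$ has phase $\theta_i$. An oriented bond $e=(i,j)$ has critical
current $I_e\ge0$ and gauge-invariant phase difference
$v_e=\theta_i-\theta_j-A_e$. We set $\hbar/2e$, $k_B$ and the shunt
resistances equal to one. If currents $I_i^{\rm ext}$, summing to zero, are
fed into the grains, the energy and the Gibbs energy are
\begin{equation}
H=\sum_e I_e(1-\cos v_e),\qquad G=H-\sum_i I_i^{\rm ext}\theta_i .
\end{equation}
The current in bond $e$ is $I_e\sin v_e+\dot v_e$, plus an independent white
noise of strength $2T$. Kirchhoff's law then reads
\begin{equation}
\Delta\dot\theta=-\nabla G+{\rm noise}, \label{rsj}
\end{equation}
where $\Delta\ge0$ is the Laplacian of the shunt network.

A {\it stable state} is a local minimum of $G$. It has zero voltage. Since
$G$ is analytic, it is Lyapunov stable under (\ref{rsj}) at $T=0$.\cite{ak}

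\subsection{Geometry and Critical Current.}

The grains sit at $(x,y,z)$, with $1\le x\le L$, $0\le y\le L$, and $z$
periodic with period $L$. The field points along $z$, with $f$ flux quanta
per plaquette. We take $A_e=2\pi fx$ on the $y$ bonds and $A_e=0$ on the
others.

A total current $JL^2$ enters through the face $y=0$ and leaves through the
face $y=L$. It may be distributed in any way over the grains of these faces.
The critical current density $J_c(f)$ is the supremum of the $J$ for which a
stable state exists. Current conservation gives
\begin{equation}
J_c(f)\le J_{\rm cut}, \label{cut}
\end{equation}
where $L^2J_{\rm cut}$ is the least total critical current of a set of bonds
separating the two faces.

\subsection{Line and Point Disorder.}

Following LSG, we consider random bond strengths (Model A) and removed
grains (Model B).

For Model A we use a layered network with a two-valued distribution. The $x$
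and $z$ bonds have unit strength. Each $y$ bond is a junction of strength
$b\ll1$ with probability $p\ll1$, and has strength zero otherwise. For
{\it point disorder} all these choices are independent. For {\it line
disorder} they are independent in the $xy$ plane and repeated at every $z$.
In the {\it defect-free crystal} every $y$ bond has the mean strength $pb$.
Its zero-field critical current density, $pb$, is the depairing limit of the
model.

In Model B all bonds have unit strength, and an arbitrary set of columns of
grains parallel to $z$ is removed. The shunts are kept.

\section{Results.}

\subsection{The Capacity of a Junction.}

Regard the $I_e$ as conductances, and let $\kappa_e$ be the effective
conductance between the ends of $e$ when $e$ itself is deleted. Writing
$d_{e'}=\phi_i-\phi_j$ for the drop of a potential $\phi$ across
$e'=(i,j)$, we have
\begin{equation}
\kappa_e=\min\Big\{\sum_{e'\ne e}I_{e'}d_{e'}^2:\ d_e=1\Big\}. \label{kappa}
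\end{equation}

For $0<k<1$ put $g(v)=\sin v+kv$ and $a=\arccos(-k)$. The function $g$
increases on $[-a,a]$, decreases on $[a,2\pi-a]$, and increases on
$[2\pi-a,2\pi+a]$. Let $a'$ be the point of the last interval at which
$g(a')=g(a)$, and define
\begin{equation}
h(k)=\frac1{2\pi}\int_a^{a'}[g(a)-g(v)]\,dv . \label{h}
\end{equation}
This function is continuous and positive. It is the friction force of the
Prandtl-Tomlinson model,\cite{pt} the same hysteresis area that appears in
strong-pinning theory.\cite{labusch} Replacing $a'$ by any other point of
$[a,a+2\pi]$ lowers the integral. The choices $a+2\pi$ and $a+4$ give
\begin{equation}
h(k)\ge\sqrt{1-k^2}-\pi k,\qquad h(1/3)>0.37 .
\end{equation}
In particular, $h(k)\to1$ as $k\to0$.

\medskip\noindent{\bf Theorem 1.} {\it Consider any finite network, with
arbitrary $A_e$. Let $j_e$ be bond currents whose net outflow from each
grain $i$ is $I_i^{\rm ext}$. Suppose that for each bond with $j_e\neq0$
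there is a number $k_e$ such that
\begin{equation}
\kappa_e/I_e<k_e<1,\qquad |j_e|\le I_e\,h(k_e).
\end{equation}
Then a stable state with these external currents exists.}

\medskip
The $j_e$ are only a trial flow. They need not come from any configuration
of phases, and the hypothesis does not involve the field. The max-flow
min-cut theorem therefore converts Theorem 1 into a lower bound on $J_c$.
The proof is in Appendix A, together with an example showing that $h$ cannot
be replaced by a larger function.

For line disorder it suffices to apply the theorem to one $xy$ plane.
Repeating a planar stable state at every $z$ gives a stable state, because
it also minimizes the energy of the $z$ bonds. Hence $\kappa_e$ may be
computed in the plane, where it is much smaller. This is the source of the
advantage of lines.

\subsection{Model A.}

Let $J_c^\eta$ be defined like $J_c$, but using only stable states with
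$H\le\eta L^3$. We take $b\to0$, with $p$ and $\eta$ chosen so that
\begin{equation}
p\ll b,\qquad b^2\ll\eta\ll p/\ln(1/p). \label{regime}
\end{equation}
Here $\ll$ means that the ratio tends to zero. One choice is $p=b^{3/2}$,
$\eta=b^{7/4}$. The ground state has $H/L^3\le2pb+o(1)$, far below $\eta$.

\medskip\noindent{\bf Theorem 2.} {\it Let $L\to\infty$ and then take the
limit (\ref{regime}). The following hold in probability.

(a) With line disorder, $J_c^\eta(f)/pb\to1$ and $J_c(f)/pb\to1$, uniformly
in $f$.

(b) With point disorder, and in the defect-free crystal,
$J_c^\eta(f)/pb\to0$ for each noninteger $f$.}

\medskip
The proof is in Appendix B. By (\ref{cut}), no arrangement of $y$ bonds with
mean strength $pb$ can do better than (a).

The energy ceiling is the same in (a) and (b). Its role in (b) is to exclude
states in which vortices have been threaded through the strong layers so as
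to tune the phase at each junction. Such states are not quickly reached by
driving. If a uniform current $J=\lambda pb$, with $0<\lambda<1$, is applied
at $T=0$ to the ground state, the samples in (b) respond ohmically for a
number of Josephson periods that diverges in the limit (Appendix B).

\subsection{Model B Disorder.}

In the infinite square lattice $\kappa_e=I_e$, so Theorem 1 just fails to
apply. However, a phase difference near $\pi$ on one bond forces some nearby
bond to soften. Appendix C shows that this is enough.

\medskip\noindent{\bf Theorem 3.} {\it There is an absolute constant $c_0>0$
such that, for every $L$, every set of removed columns and every $f$,
\begin{equation}
c_0J_{\rm cut}\le J_c(f)\le J_{\rm cut}.
\end{equation}
In particular, $J_c(f)\ge c_0J_c(0)$.}

\medskip
With no columns removed, $J_{\rm cut}=1$, so the perfect array has
$J_c\ge c_0$ at every flux, rational or not. Suppose instead that columns
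are kept independently, with a probability above the site percolation
threshold. Then the plane has at least a constant times $L$ disjoint
crossings with probability tending to one (Ref.~\cite{kesten}, Theorem
11.1). Thus $J_c$ stays bounded away from zero in the thermodynamic limit,
uniformly in the field.

Our value of $c_0$ is very small, but Theorem 1 gives useful numbers for
particular patterns. Keep only the columns with $x$ or $y$ divisible by
$w\ge2$. Each bond then lies in a chain of $w$ bonds, and the rest of the
infinite grid joins the ends of this chain with resistance $w$. Hence
$\kappa_e\le1/(2w-1)$, and as $L\to\infty$,
\begin{equation}
J_c(f)\ge\frac1w\,h\Big(\frac1{2w-1}\Big)\quad\hbox{for all }f .
\end{equation}
For $w=2$ this exceeds $0.18$. LSG computed about $0.12$ for the defect-free
lattice at $f=1/8$. For large $w$ the bound approaches the zero-field limit
$1/w$ of the same network.

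\subsection{Finite Temperature.}

A local minimum could in principle have a negligible barrier. The next
result, proved in Appendix D, shows that the currents found above are
protected by barriers which do not shrink as the sample grows.

\medskip\noindent{\bf Theorem 4.} {\it Apply a current supplied by the proof
of Theorem 2(a) or Theorem 3. There is a $\gamma>0$, independent of $L$ and
$f$, with the following property. At every $T>0$ there is an initial
distribution for which the law of the solution of (\ref{rsj}) on $[0,t]$
lies within total variation distance
\begin{equation}
\big(2L^3\,t\,T^{-1}e^{-\gamma/T}\big)^{1/2}
\end{equation}
of a stationary, time-reversible process.}

\medskip
A reversible process has zero mean voltage. The sample therefore cannot be
distinguished from a dissipationless one as long as $L^3t\ll Te^{\gamma/T}$.

\section{Discussion.}

LSG observed that random lines increase the critical current more than
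points do. Theorem 2 establishes this ordering in the thermodynamic limit of
a layered network, with an unbounded ratio and with the largest possible
current for the lines. The mechanism is that of Labusch. A line junction
pulls against one-dimensional chains, whose stiffness, of order $\sqrt{pb}$,
is much less than $b$. It is therefore a strong pin. A point junction pulls
against two-dimensional sheets, which are too stiff for it to deform. What
is new here is that the single-pin friction (\ref{h}) gives a rigorous bound
for the fully interacting, nonlinear network, including rearrangements of
the vortices.

LSG also found an advantage for periodic lines, and for a defect density
matched to the flux. In the regime (\ref{regime}) neither matters, since one
random sample is asymptotically optimal at all fields. Their $T=0$ data for
random lines were fitted by a form with no threshold. Theorem 3 shows that
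zero-voltage states nevertheless exist up to a nonzero current density. It
also settles the existence of such states in the isotropic array at
irrational flux.

The results have definite limits. They concern the existence of metastable
states, not which state a given history selects. The separation between
lines and points is proved only for the layered network and under the energy
ceiling. It is not proved for the isotropic networks simulated by LSG.
Finally, amplitude fluctuations and screening are neglected, so the
percentages of Ref.~\cite{sad} refer to a different model.

\bigskip\noindent{\bf Appendix A. Proof of Theorem 1.}

We alter the current-phase relation on an interval which no minimizer can
occupy. The instability used to exclude that interval is the known
effective-resistance criterion for a bond of negative stiffness.\cite{neg}

\medskip\noindent{\bf Lemma 1.} {\it Let $0<k<1$ and $|j|\le h(k)$. There is
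a continuous $2\pi$-periodic function $F$, of mean $j$, which has slope $-k$
on a closed interval $Z$ (mod $2\pi$) and equals $\sin v$ elsewhere.
Moreover,
$$[a,2\pi-a]\subset Z\subset[2\pi-a',a'] .$$
If $k=1/3$, then $Z\subset(0,2\pi)$.}

\medskip\noindent{\it Proof.} For $c\in[g(2\pi-a),g(a)]$, let
$v_-\in[-a,a]$ and $v_+\in[2\pi-a,2\pi+a]$ solve $g(v)=c$. Since
$g(v+2\pi)=g(v)+2\pi k$, we have $v_+<v_-+2\pi$. Put $F=c-kv$ on
$Z=[v_-,v_+]$, and $F=\sin v$ on the rest of the circle. The mean of $F$ is
$(2\pi)^{-1}\int_Z(c-g)$, which is continuous in $c$. It equals $h(k)$ at
the largest $c$. By the symmetry $g(2\pi-v)=2\pi k-g(v)$, it equals $-h(k)$
at the smallest. Some $c$ therefore gives mean $j$. The inclusions follow
from the monotonicity of $g$. For $k=1/3$ we have $g(a)<1.6<2\pi k$, so
$g(0)<c<g(2\pi)$, which gives the last claim. $\Box$

\medskip
For a bond with $j_e\ne0$, apply Lemma 1 to $k_e$ and $j_e/I_e$. Call the
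interval $Z_e$, and put $F_e=I_eF$. For the other bonds put
$F_e=I_e\sin v$. In all cases $|F_e|\le I_e$ and $F_e'\le I_e$, where the
prime denotes the right derivative. Define
\begin{equation}
U(\theta)=\sum_eU_e(v_e),\qquad U_e(v)=\int_0^v[F_e(u)-j_e]\,du .
\end{equation}
Each $U_e$ is periodic and continuously differentiable, so $U$ has a global
minimizer.

We say that $e$ has {\it margin} $\delta>0$ if there is a potential $\phi$
with $d_e=1$ and $\sum_{e'\ne e}I_{e'}d_{e'}^2\le I_e$, such that
\begin{equation}
\sum_{e'}F_{e'}'(v_{e'})\,d_{e'}^2\le-\delta I_e \label{margin}
\end{equation}
in every configuration with $v_e$ in the interior of $Z_e$. The left side is
the second derivative of $U(\theta+t\phi)$, for almost every $t$.

\medskip\noindent{\bf Lemma 2.} {\it If every bond with $j_e\ne0$ has a
positive margin, then each global minimizer $\theta^*$ of $U$ has
$v_e\notin Z_e$ on all these bonds, and is a stable state.}

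\medskip\noindent{\it Proof.} Suppose that $v_e\in Z_e$. Move from
$\theta^*$ along $\pm\phi$, choosing the sign so that $v_e$ lies in the
interior of $Z_e$. The first derivative of $U$ vanishes at $\theta^*$, and
the second is negative by (\ref{margin}). So $U$ decreases, a contradiction.

All the closed intervals $Z_e$ are thus avoided. Near $\theta^*$ we then
have $U=H-\sum_ej_ev_e+{\rm const}$. Summation by parts gives
$\sum_ej_ev_e=\sum_iI_i^{\rm ext}\theta_i+{\rm const}$. Hence $U$ and $G$
differ by a constant near $\theta^*$. $\Box$

\medskip
To prove Theorem 1, take $\phi$ to be the minimizer in (\ref{kappa}). The
left side of (\ref{margin}) is at most $-k_eI_e+\kappa_e$. The margin is
therefore $k_e-\kappa_e/I_e>0$, and Lemma 2 applies. $\Box$

\medskip
To see that $h$ is optimal, join two grains by $m$ branches, with phase
shifts $2\pi r/m$, $r=1,\dots,m$. Let each branch be a unit junction in
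series with an inductor of stiffness $k$, the limit of many strong junctions
in series. Then $\kappa_e\to k$ as $m\to\infty$.

Stability of a branch requires $|v|\le a$, and the phase across the branch
fixes $g(v)/k$ modulo $2\pi$. Two solutions $v>v'$ obey
$\sin v-\sin v'=k[2\pi n-(v-v')]>0$, with $n\ge1$ an integer. The largest
solution thus carries the most current, and the largest solutions fill
$(a'-2\pi,a]$. As $m\to\infty$, the current per branch is therefore at most
$$\frac1{2\pi k}\int_{a'-2\pi}^a\sin v\;g'(v)\,dv
=\frac1{2\pi}\Big[\cos a'-\cos a+\frac{\sin^2a-\sin^2a'}{2k}\Big].$$
This equals (\ref{h}), because $k(a'-a)=\sin a-\sin a'$.

\bigskip\noindent{\bf Appendix B. Proof of Theorem 2.}

\medskip\noindent{\it Line disorder.} We work in one $xy$ plane, and refer
to the nonzero $y$ bonds as junctions. Let $n_J$ be their number. Since
$n_J/L^2\to p$, averaging (\ref{cut}) over the layers of $y$ bonds gives
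$J_c\le pb+o(1)$. For the lower bound, fix a small $\epsilon>0$.

{\it Capacities.} For an $x$ bond, let $\phi=1$ at its right end. Let $\phi$
fall linearly to zero over the next eight bonds of that row, and vanish
elsewhere. This gives $\kappa_e\le1/8+16b\le1/4$ for small $b$. We may take
$k_e=1/3$, so the capacity exceeds $0.37$.

Let $\ell=\lceil(pb)^{-1/2}\rceil$. Because $p\ll b$, we have
$b\ell\to\infty$ and $p\ell\to0$. Call the junction from $(x,y)$ to
$(x,y+1)$ {\it isolated} if no other junction touches row $y$ within
distance $\ell$ of $x$. For such a junction, take
$\phi=\max(0,1-|x'-x|/\ell)$ at the sites $(x',y)$, and $\phi=0$ on the
other rows. Then $\kappa_e\le2/\ell\le\epsilon b/2$ for small $b$. We may
take $k_e=\epsilon$, so the capacity is $bh(\epsilon)$.

{\it Coarse graining.} Fix a large integer $n$, and put
$m=\lceil(1-\epsilon)n\rceil$. Divide the $x$ axis into
$W=\lfloor L/w\rfloor$ windows of length $w=\lceil n/p\rceil$. Form a coarse
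square lattice with one vertex $(i,y)$ for each window $i$ and row $y$.

All horizontal coarse edges are open. The edge from $(i,y)$ to $(i,y+1)$ is
open if window $i$ contains at least $m$ junctions between these rows, all
of them isolated. By Chebyshev's inequality and a union bound, it is closed
with probability at most
\begin{equation}
q=\frac{n+1}{\epsilon^2n^2}+(n+1)(4\ell+2)p .
\end{equation}
Choosing first $n$ large and then $b$ small, we can arrange
$6q^{\epsilon/6}\le1/2$ and $\ell\le w$. Vertical edges with the same values
of $i$ mod 3 and $y$ mod 2 are independent. Hence any $s$ given edges are
all closed with probability at most $q^{s/6}$.

Suppose there are fewer than $(1-\epsilon)W$ edge-disjoint open paths from
$y=0$ to $y=L$. By Menger's theorem and planar duality, some self-avoiding
dual path from left to right crosses fewer than $(1-\epsilon)W$ open edges.
If its length is $r\ge W$, it crosses more than $\epsilon r$ closed edges.
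There are at most $L3^r$ such paths, and $2^r$ choices for the closed edges.
The probability is therefore at most
$$\sum_{r\ge W}L\,6^rq^{\epsilon r/6}\le2L\,2^{-W},$$
which vanishes as $L\to\infty$. This event does not involve $f$.

{\it The flow.} Trim the paths so that they meet the faces only at their
ends, and send a current $mbh(\epsilon)$ along each. On a vertical edge,
share it equally among $m$ isolated junctions. In the rows $y=0$ and $y=L$,
feed these junctions directly. In the other rows, conservation determines
the currents in the $x$ bonds.

At most $mb$ crosses each boundary of a window, and at most $mb$ enters or
leaves it through each adjacent layer of junctions. So $|j_e|\le3mb<0.37$ on
the $x$ bonds, for small $b$. Theorem 1 now gives a stable state $\theta^*$,
for every $f$, with
$$J\ge(1-\epsilon)\,Wmb\,h(\epsilon)/L .$$
In the limit this is at least $(1-\epsilon)^2h(\epsilon)\,pb$.

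{\it The energy.} We use $U(\theta^*)\le U(0)$. Every junction has
$|U_e|\le2\pi b$. On the $x$ bonds, $U_e=0$ at $\theta=0$. At $\theta^*$
they have $U_e=1-\cos v_e-j_ev_e$ with $|v_e|\le\pi$, by Lemma 2 and the
last claim of Lemma 1. Since $1-\cos v\ge2v^2/\pi^2$ for $|v|\le\pi$,
$$|jv|\le{\textstyle\frac12}(1-\cos v)+\pi^2j^2/4 .$$
The $x$ bonds therefore hold an energy of at most
$8\pi bn_J+\frac12\pi^2\sum j_e^2$, where the sum is over $x$ bonds. The
junctions add at most $2bn_J$. Thus
$$H/L^3\le C(pb+n^2b^2)\ll\eta ,$$
where $C$ denotes an absolute constant here and below. Letting
$\epsilon\to0$ proves (a).

\medskip\noindent{\it Point disorder and the defect-free crystal.} Write
$I_e=b\xi_e$ on the $y$ bonds. The $\xi_e$ are either independent Bernoulli
variables of mean $p$, or all equal to $p$. In a stable state, $J$ equals
the mean supercurrent
$$J_s=bL^{-3}\sum_{y\ {\rm bonds}}\xi_e\sin v_e .$$
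We bound $J_s$ for {\it every} configuration with $H\le\eta L^3$.

Fix $\nu>1$ and put $R=\lceil(\nu/p)^{1/2}\rceil$. Tile each layer of $y$
bonds with $R\times R$ squares $Q$. The bonds left over are a fraction
$O(R/L)$, and may be ignored. In a given layer,
$e^{iv_e}=u(x,z)\,e^{-2\pi ifx}$, where
$$u(x,z)=e^{i\theta(x,y,z)-i\theta(x,y+1,z)} .$$
Let $D_Q$ be the sum of $|u-u'|^2$ over neighboring sites of $Q$. The $x$
and $z$ bonds have unit strength and no vector potential, and each borders
at most two layers. Hence $\sum_QD_Q\le8H$.

The effective resistance between any two sites of an $R\times R$ grid is at
most $C\ln R$. So $u$ varies over $Q$ by at most $(CD_Q\ln R)^{1/2}$. With
$n_Q=\sum_Q\xi_e$ and $S_Q=\sum_Q\xi_ee^{-2\pi ifx}$, we obtain
\begin{equation}
\Big|\sum_Q\xi_e\sin v_e\Big|\le|S_Q|+n_Q(CD_Q\ln R)^{1/2}.
\end{equation}

The mean of $S_Q$ has modulus at most $pR/|\sin\pi f|$, and its variance is
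at most $pR^2$. The mean of $n_Q^2$ is at most $2p^2R^4$. We sum over $Q$,
apply the Cauchy-Schwarz inequality to the last term, and use the law of
large numbers for $|S_Q|$ and $n_Q^2$. As $L\to\infty$, uniformly over the
configurations,
\begin{equation}
\frac{|J_s|}{pb}\le\frac1{\sqrt\nu}+\frac1{R|\sin\pi f|}
+4R\,(C\eta\ln R)^{1/2}+o(1). \label{upper}
\end{equation}
In the limit (\ref{regime}), $R\to\infty$ and $R^2\eta\ln R\to0$. Since
$\nu$ is arbitrary, (b) follows. $\Box$

\medskip\noindent{\it Driving from the ground state.} Feed a current
$J=\lambda pb$ uniformly at $T=0$, and let $V$ be the mean of $\dot v_e$
over the $y$ bonds. Kirchhoff's law gives
$$J=J_s+V,\qquad \dot H=L^3JV-\sum_e\dot v_e^2 .$$
Thus $H\le\eta L^3$ at least until $\int V\,dt$ reaches $\eta/2J$, which
diverges in the limit. Up to that time (\ref{upper}) applies, and
$V/J\to1$.

\bigskip\noindent{\bf Appendix C. Proof of Theorem 3.}

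Put $\delta=3\times10^{-4}$, $k=1-\delta$ and $c_0=h(k)$. A cut in three
dimensions contains a planar cut at every $z$. So the max-flow min-cut
theorem provides a planar flow with $|j_e|\le c_0$ and total current at
least $c_0LJ_{\rm cut}$. We take $k_e=k$ throughout. By Lemma 2, it is
enough to show that each bond has margin $\delta$.

First, $Z_e\subset[7\pi/8,9\pi/8]$. Indeed,
$$g(9\pi/8)-k\pi=k\pi/8-\sin(\pi/8)>0.009,$$
whereas $g(a)-k\pi\le\delta\pi/2<0.001$. Hence $a'<9\pi/8$.

By symmetry, let $e$ join $(0,0)$ to $(1,0)$. Let $\phi$ be the potential of
a current dipole at these two sites of the infinite square lattice,
normalized to unit drop across $e$. The effective resistance between
neighbors is $1/2$, so $\sum_{e'\ne e}d_{e'}^2=1$. The known values of the
lattice potential kernel\cite{spitzer} give, up to an overall sign,
$$\phi(1,n)=-\phi(0,n)=\frac12,\quad\frac2\pi-\frac12,\quad
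\frac8\pi-\frac52\qquad(n=0,1,2).$$

Consider the two plaquettes stacked above $e$. Besides $e$ they contain six
bonds: two horizontal ones, $e_1$ and $e_2$, and four vertical ones. The
drops across these have magnitudes $4/\pi-1$, $16/\pi-5$, $1-2/\pi$ and
$2-6/\pi$. All exceed $0.09$.

Suppose that all six bonds are present. The two plaquettes enclose the same
flux, so their circulations agree modulo $2\pi$. This means
\begin{equation}
v_e\equiv2v_{e_1}-v_{e_2}+\sum_{\rm four\ vertical}\pm v_{e'}
\pmod{2\pi},
\end{equation}
whatever the value of $f$. The coefficients on the right have absolute sum
seven. If $v_e\in Z_e$, one of the six phases is therefore at least $\pi/8$
away from every multiple of $2\pi$. That bond has
$$F_{e'}'\le\max(\cos v_{e'},-k)\le\cos(\pi/8)<0.924 .$$

If one of the six bonds has been removed, or lies outside the sample, it
contributes zero to (\ref{margin}), and the same bound applies. In either
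case,
$$\sum_{e'}F_{e'}'d_{e'}^2\le-k+1-0.076\times(0.09)^2<-\delta .
\qquad\Box$$

\bigskip\noindent{\bf Appendix D. Proof of Theorem 4.}

In both constructions there is a $\delta>0$, independent of $L$ and $f$,
such that every bond with $j_e\ne0$ has margin $\delta$ and
$k_e\le1-\delta$. Also $I_e\le1$.

Replace $I_e\sin v_e$ by $F_e(v_e)$ in the equations of motion, in every
plane. This replaces $G$ in (\ref{rsj}) by the periodic function
$$U_3=\sum_zU(\theta_z)+(\hbox{energy of the $z$ bonds}).$$
The modified process is stationary and reversible with respect to the
measure $\mu\propto e^{-U_3/T}$. We start both processes from $\mu$. Their
equations differ only when some $v_e$ lies in $Z_e$, and we show that this
is rare.

Split $Z_e$ into two halves of length $\tau$. Lemma 1 gives
$\tau\ge\arccos k_e\ge\sqrt{2\delta}$. Suppose that $v_e$ lies in the left
half; the right half is treated by reversing $\phi$. Consider the two moves
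$\theta+\tau\phi$ and $\theta-s\phi$, with $s=\delta\tau/4$. Along the
first, $v_e$ stays in $Z_e$, and the second derivative of $U$ is at most
$-\delta I_e$. Along the second it is at most $2I_e$. With the weight
$\alpha=s/(\tau+s)$ the first-order terms cancel, and
\begin{eqnarray}
\alpha U(\theta+\tau\phi)+(1-\alpha)U(\theta-s\phi)-U(\theta)
&\le&\frac{I_e\,s\tau}{\tau+s}\Big(s-\frac{\delta\tau}2\Big)\nonumber\\
&\le&-\frac{I_e\delta^3}{10}.
\end{eqnarray}
Let $\gamma$ be the least value that $I_e\delta^3/10$ can take on these
bonds.

Now let ${\cal E}$ be the event that $v_e$ lies in the left half at {\it
all} $L$ heights. Make the same two moves in every plane. They leave the $z$
bonds unchanged, so on ${\cal E}$ the convexity of the exponential gives
$$e^{-U_3(\theta)/T}\le e^{-\gamma L/T}\Big[\alpha e^{-U_3(\theta+\tau\phi)/T}
+(1-\alpha)e^{-U_3(\theta-s\phi)/T}\Big].$$
Integration yields $\mu({\cal E})\le e^{-\gamma L/T}$.

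We pass to a single height by the chessboard estimate.\cite{fils} The
symmetric transfer operator ${\cal T}$ along $z$ is positive semidefinite,
because the $z$ couplings are nonnegative. If $\chi$ is the indicator of an
event in one plane, H\"older's inequality for traces gives
$${\rm Tr}(\chi{\cal T}^L)\le[{\rm Tr}(\chi{\cal T})^L]^{1/L}\,
[{\rm Tr}\,{\cal T}^L]^{1-1/L}.$$
The probability at one height is thus at most $\mu({\cal E})^{1/L}$. Adding
the two halves, $\mu(v_e\in Z_e)\le2e^{-\gamma/T}$.

Finally, let $\psi$ be the divergence of the bond currents
$F_e-I_e\sin v_e$. By Thomson's principle,
$$\psi\cdot\Delta^{-1}\psi\le\sum_e(F_e-I_e\sin v_e)^2 .$$
Each term is at most 4, and vanishes unless $v_e\in Z_e$. There are at most
$2L^3$ in-plane bonds. By Girsanov's theorem, the relative entropy of the
modified process with respect to the true one on $[0,t]$ is
$$\frac t{4T}\langle\psi\cdot\Delta^{-1}\psi\rangle_\mu
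\le\frac{4L^3t}T\,e^{-\gamma/T}.$$
Pinsker's inequality bounds the total variation distance by the square root
of half this quantity. $\Box$

\begin{references}
\bibitem{eley} S. Eley, A. Glatz, and R. Willa, J. Appl. Phys. {\bf 130},
050901 (2021).
\bibitem{civale} L. Civale {\it et al.}, Phys. Rev. Lett. {\bf 67}, 648
(1991).
\bibitem{nv} D. R. Nelson and V. M. Vinokur, Phys. Rev. Lett. {\bf 68}, 2398
(1992).
\bibitem{lsg} K. H. Lee, D. Stroud, and S. M. Girvin, Phys. Rev. B {\bf 48},
1233 (1993).
\bibitem{vlw} A. Vestergren, J. Lidmar, and M. Wallin,
arXiv:cond-mat/0208225.
\bibitem{sad} I. A. Sadovskyy {\it et al.}, Proc. Natl. Acad. Sci. USA
{\bf 116}, 10291 (2019).
\bibitem{dinner} R. B. Dinner {\it et al.}, arXiv:1011.4599.
\bibitem{labusch} R. Labusch, Cryst. Lattice Defects {\bf 1}, 1 (1969);
A. I. Larkin and Yu. N. Ovchinnikov, J. Low Temp. Phys. {\bf 34}, 409
(1979); G. Blatter, V. B. Geshkenbein, and J. A. G. Koopmann, Phys. Rev.
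Lett. {\bf 92}, 067009 (2004).
\bibitem{rb} J. Rhyner and G. Blatter, Phys. Rev. B {\bf 40}, 829 (1989).
\bibitem{dcb} F. D\"orfler, M. Chertkov, and F. Bullo, Proc. Natl. Acad.
Sci. USA {\bf 110}, 2005 (2013); S. Jafarpour and F. Bullo,
arXiv:1711.03711.
\bibitem{tj} S. Teitel and C. Jayaprakash, Phys. Rev. Lett. {\bf 51}, 1999
(1983).
\bibitem{halsey} T. C. Halsey, Phys. Rev. Lett. {\bf 55}, 1018 (1985).
\bibitem{yoshino} H. Yoshino, T. Nogawa, and B. Kim, arXiv:1004.1652.
\bibitem{ak} P.-A. Absil and K. Kurdyka, Syst. Control Lett. {\bf 55}, 573
(2006).
\bibitem{pt} L. Prandtl, Z. Angew. Math. Mech. {\bf 8}, 85 (1928);
G. A. Tomlinson, Philos. Mag. {\bf 7}, 905 (1929).
\bibitem{kesten} H. Kesten, {\it Percolation Theory for Mathematicians}
(Birkh\"auser, Boston, 1982).
\bibitem{neg} D. Zelazo and M. B\"urger, Proc. 53rd IEEE Conference on
Decision and Control (2014); M. Homs-Dones, K. Devriendt, and R. Lambiotte,
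arXiv:2008.12022.
\bibitem{spitzer} F. Spitzer, {\it Principles of Random Walk}, 2nd ed.
(Springer, New York, 1976), Sec. 15.
\bibitem{fils} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun.
Math. Phys. {\bf 62}, 1 (1978).
\end{references}

\end{document}
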